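# Gromov–Witten invariants without gluing

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Pseudo-holomorphic curves entered symplectic topology with Gromov's paper [Gr]. For semi-positive manifolds, Ruan and Tian [RT] counted them in all genera by an elementary method. One perturbs the Cauchy–Riemann equation, checks that nodal solutions occur in codimension two, and counts the smooth ones. Semi-positivity is needed because their perturbation vanishes on sphere bubbles.

This restriction was removed in 1996 by Ruan [R], Fukaya–Ono [FO], Li–Tian [LT] and Siebert [Si]. Later came polyfolds [HWZ] and implicit atlases [Pa]. The most economical general construction now seems to be that of global Kuranishi charts [AMS], [HS], which Hirschi [H] has compared with [RT]. Each of these proofs analyzes the equation across the nodal strata, usually by a gluing theorem, and then extracts a virtual class. Cieliebak–Mohnke [CM] and Gerstenberger [Ge] avoid gluing (see also [IP1]), but they use Donaldson's theorem on symplectic hypersurfaces and work with a single manifold whose symplectic class is rational.

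We show here that the elementary method proves the main theorem of [R] in full generality.

Let $P:Y\to X$ be an oriented fibre bundle whose base $X$ and fibre $V^{2n}$ are closed oriented manifolds. Let $\omega$ be a closed 2-form on $Y$ which is symplectic on the fibres. Let $T$ be the vertical tangent bundle and $J$ an $\omega$-tame complex structure on $T$. Fix $A\in H_2(Y;\mathbb Z)$ and $g,k$ with $2g+k\ge3$, and put
$$d=2c_1(T)(A)+2(3-n)(g-1)+2k+\dim X.\tag{1.1}$$

**Theorem A (Theorem 4.5).** *There are invariants $\Psi^Y_{(A,g,k)}(K;\alpha_1,\dots,\alpha_k)$, for $K\in H^*(\overline{\mathcal M}_{g,k};\mathbb R)$ and $\alpha_i\in H^*(Y;\mathbb R)$, which vanish unless the total degree is $d$ and have the following properties.*

*(i) $\Psi$ is well defined, multilinear, rational on rational classes, and graded symmetric under permutations of the marked points.*

*(ii) $\Psi$ is independent of all auxiliary choices.*

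*(iii) $\Psi$ is independent of $J$ and is invariant under deformation of $\omega$.*

*(iv) If $Y=V$ is semi-positive, $\Psi$ is the invariant of [RT].*

*(v) For $\alpha\in H^*(X;\mathbb R)$, a factor $P^*\alpha$ can be moved from any insertion to any other, with the Koszul sign.*

As in the other proofs, $\Psi$ is defined by the construction at hand. The choices in (ii) take the place of the virtual neighborhood of [R]. The composition law and the Floer theory of [R] are separate theorems and are not treated here.

The construction runs as follows. A *frame* of a map identifies its domain with a fibre of a fixed family of stable curves. We give each frame a *size* by the explicit formula (2.2). A map has boundedly many frames of bounded size, and such frames subconverge. We label the frames at random, attach an inhomogeneous term to each label, and add these terms to the equation, cut off according to size. The solution space is then compact for every perturbation, however large, and every stratum is generically transverse. The invariant is the expected signed number of solutions.

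No gluing theorem is used, either linear or nonlinear. There is also no ambient space of stable maps, no obstruction bundle, no system of coordinate changes and no Donaldson hypersurface. We use Deligne–Mumford theory, Gromov compactness, standard elliptic and Fredholm theory, and Serre's theorem on rational cohomotopy.

Several ingredients are borrowed.

- Multivalued perturbations, and the stabilization of domains by local slices, go back to [FO] and its contemporaries.
- Our charts are close to the thickening data of [Pa] and the core families of B. Parker [Pk], who also indexes branches by finite probability spaces.
- Globally structured multivalued perturbations appear in [M] and [MW].
- The cobordism argument with weighted graphs follows [Sa].
- That a boundary of codimension two needs no collar is the principle behind [RT], [CM] and [IP2].

What we have not found in earlier work is the size function, with Lemmas 2.4 and 2.5, and its use to obtain compactness for arbitrary perturbations.

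Section 2 studies frames. Section 3 sets up the perturbed equation. Section 4 defines the invariants and proves Theorem A.

## 2. Frames of stable maps

Embed $Y$ in a Euclidean space $E$. A *map* is a triple $f=(C,x,u)$, where $(C,x)$ is a connected nodal curve of genus $g$ with $k$ marked points. Here $u:C\to Y$ is continuous, is $C^2$ on the normalization, has image in a fibre, and represents $A$. The map is *stable* if $u$ is nonconstant on each unstable component of $(C,x)$.

Let $\mathcal C\to S$ be a holomorphic family of nodal curves with fibres $C_s$. Maps $u_i:C_{s_i}\to Y$ converge *uniformly* to a continuous $u:C_s\to Y$ if $s_i\to s$ and $u_i(z_i)\to u(z)$ whenever $z_i\to z$. The limit again lies in a fibre and represents $A$.

We use the following standard facts. For (D1)–(D3) see [ACG, Chapters X–XII], for (G) see [FO, §§10–11], and for (E) see [MS, Appendix B].

**(D1)** Every stable curve $C_0$ with $k+r$ marked points is a fibre of a *Kuranishi family* $\mathcal C\to S$ with the following properties.

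- $\mathcal C$ and $S$ are complex manifolds, $\dim_{\mathbb C}S=3g-3+k+r$, and near a node the projection is $(z_1,z_2,s')\mapsto(z_1z_2,s')$.
- The curves with $e$ nodes form a submanifold $S_e$ of complex codimension $e$, over which the normalized family is locally smoothly trivial.
- An isomorphism from a fibre of any family of stable curves onto any $C_s$ extends to a unique germ of a morphism of families.
- A given pointed curve has at most $|\mathrm{Aut}\,C_0|$ isomorphisms onto fibres.

**(D2)** A sequence of stable curves of fixed type has a subsequence isomorphic to a convergent sequence of fibres of a Kuranishi family. Isomorphisms between two convergent sequences of stable fibres subconverge to an isomorphism of the limits. If the target family is Kuranishi, the subsequence is eventually given by the morphism extending this limit.

**(D3)** Forgetting marked points and contracting the unstable components can be done holomorphically in families. The space $\overline{\mathcal M}_{g,k}$ is a projective variety.

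**(G)** For a path $(\omega_t,J_t)$, $t\in[0,1]$, the pairs $(t,f)$ with $f$ a stable $J_t$-holomorphic map form, modulo isomorphism, a compact metrizable space. A convergent sequence can be represented by uniformly convergent maps on the fibres of a holomorphic family.

An *inhomogeneous term* on a complex manifold $\mathcal C$ is a smooth section $\nu$ of $\mathrm{Hom}_{\mathbb R}(T\mathcal C,T)$ over $\mathcal C\times Y$. Such terms pull back under holomorphic maps. If $u$ is defined on a curve in $\mathcal C$, we write $\nu(u)$ for the $(0,1)$-part of the form $z\mapsto\nu(z,u(z))$ on that curve.

**(E)** Suppose $J_i$ and $\nu_i$ converge in $C^\infty$. Then solutions of $\bar\partial_{J_i}u_i=\nu_i(u_i)$ on a disc which are bounded in $W^{1,q}$, $q>2$, are smooth and subconverge in $C^\infty_{\rm loc}$.

Our only estimate near a node is the following one, of a well-known kind (compare [Si]).

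**Lemma 2.1.** *Give $H_\tau=\{z_1z_2=\tau\}\subset\mathbb C^2$ the induced metric, and let $q>2$. Let $w$ be a compactly supported continuous function on $H_\tau$ which is $C^1$ on each branch. Then*
$$\|dw\|_{L^q}+\sup_{z\ne z'}\frac{|w(z)-w(z')|}{|z-z'|^{1-2/q}}\le C_q\|\bar\partial w\|_{L^q},\tag{2.1}$$
*with $C_q$ independent of $\tau$. The same holds on $\mathbb C$.*

**Proof.** Write $\bar\partial w=\eta_1+\eta_2$, where $\eta_1$ is supported in $|z_1|\ge|z_2|$ and $\eta_2$ in $|z_2|\ge|z_1|$. On the first region the metric is within a factor 2 of $|dz_1|^2$. So $\eta_1$ is a compactly supported form on the $z_1$-plane with comparable $L^q$ norm. Let $a_1$ be its Cauchy transform, and define $a_2$ likewise.

The $a_j$ are bounded. By the Calderón–Zygmund and Morrey inequalities, the left side of (2.1) for $a_j$ on $\mathbb C$ is at most $C\|\eta_j\|_{L^q}$. Pulling back by $z_j:H_\tau\to\mathbb C$ does not increase it, because $q>2$ and $z_j$ is 1-Lipschitz, holomorphic, and injective or constant on each branch. Finally, $w-a_1(z_1)-a_2(z_2)$ is bounded and holomorphic on $H_\tau$, hence constant. The case of $\mathbb C$ is the same with one term. □

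Now let $\mathcal C\to S$ be a Kuranishi family with a Hermitian metric on $\mathcal C$. Maps $u_i$ converge *strongly* to a map $u$ if they converge uniformly, converge in $C^2$ away from the nodes, and have $\|du_i\|_{L^5}$ bounded. In that case $\int|du_i|^4\to\int|du|^4$, since by Hölder's inequality small neighborhoods of the nodes contribute uniformly little.

**Lemma 2.2.** *Let $u_i:C_{s_i}\to Y$ be maps, with $s_i\to s$.*

*(a) If $\int|du_i|^4$ is bounded, a subsequence converges uniformly.*

*(b) Suppose $u_i\to u$ uniformly. Suppose that near each point of $C_s$ we have $\bar\partial_{J_i}u_i=\nu_i(u_i)$, with $J_i$ and $\nu_i$ convergent in $C^\infty$. Then $u$ is smooth on the normalization and solves the limit equation. The convergence is strong, and is $C^\infty$ away from the nodes.*

**Proof.** Let $\rho$ be a cutoff function on $\mathcal C$, supported in a coordinate neighborhood of $z\in C_s$ and equal to 1 near $z$.

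(a) Lemma 2.1 for $w=\rho u_i$ and $q=4$ gives a uniform Hölder bound near $z$. Apply the Arzelà–Ascoli theorem.

(b) Trivialize $Y$ near the limit fibre, and take coordinates on $V$ in which the limit complex structure is standard at $u(z)$. Put $\epsilon=1/(2C_5)$. If the support of $\rho$ is small and $i$ is large, then $|\bar\partial u_i|\le\epsilon|du_i|+C$ there. So $w=\rho u_i$ satisfies $|\bar\partial w|\le\epsilon|dw|+C'$, and (2.1) bounds $\|dw\|_{L^5}$.

Now (E) gives smooth convergence away from the nodes. The limit is a $W^{1,5}$ solution on each branch, so it is smooth there by (E). □

**Definition 2.3.** A *chart* consists of:

- a Kuranishi family $\mathcal C\to S$ of genus $g$ with marked points $x_1,\dots,x_k,y_1,\dots,y_r$, and a Hermitian metric on $\mathcal C$;
- smooth families, over $S$, of embeddings $\iota_j$ of the closed unit disc $\Delta$ into the smooth part of $C_s$, with $\iota_j(0)=y_j$;
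- an embedding $Y\subset E$ as above, and affine maps $L_1,\dots,L_r:E\to\mathbb R^2$;
- a proper smooth function $\kappa:S\to[0,\infty)$ and a number $R>0$.

A map $u:C_s\to Y$ is *framed* if each $L_ju$ has a nondegenerate zero at $y_j$. Its *size* is
$$h=\frac1R\Big(\kappa(s)+\int_{C_s}|du|^4+\sum_j\int_\Delta|\nabla^2(u\iota_j)|^4+\sum_j\big(\det d(L_ju\iota_j)(0)\big)^{-2}\Big).\tag{2.2}$$
A *frame* of a map $(C,x,u)$ is an isomorphism $\phi:(C,x)\to(C_s,x)$ such that $u\phi^{-1}$ is framed. Its size $h(\phi)$ is that of $u\phi^{-1}$. The frame is *active* if $h(\phi)<1$.

A map with a frame is stable, since each unstable component contains some $\phi^{-1}(y_j)$. Lemma 2.2(a) and the embedding $W^{2,4}(\Delta)\subset C^{1,1/2}(\Delta)$ give the following.

**(F)** Framed maps of size $\le2$ in one chart subconverge uniformly, and in $C^1$ on the discs $\iota_j$. For the limit $u$, each $L_ju$ has a nondegenerate zero at $y_j$. In particular, $u$ is injective near $y_j$.

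**Lemma 2.4.** *For each chart there is a number $N$ such that no map has more than $N$ frames of size $\le2$ in that chart.*

**Proof.** Let $\phi$ be such a frame of $(C,x,u)$. By (2.2), $s$ lies in a fixed compact set and the energy $\int|du|^2$ is bounded. Moreover $L_ju\phi^{-1}\iota_j$ is bounded in $C^{1,1/2}$, and its Jacobian at $0$ is bounded away from zero.

By the inverse function theorem, $L_ju$ maps a closed disc around $\phi^{-1}(y_j)$ diffeomorphically onto the closed disc of radius $\delta$, where $\delta>0$ depends only on the chart. The interior of this disc is a component of $\{|L_ju|<\delta\}$. It contains exactly one zero of $L_ju$ and carries a definite amount of energy.

Different positions of $\phi^{-1}(y_j)$ therefore give disjoint discs, so the number of positions is bounded. By (D1), each choice of all the positions allows boundedly many frames. □

Frames can be continued to nearby maps. Let $\mathcal C\to S$ be a Kuranishi family, and let $\phi:(C_{s_0},x)\to(C'_{s'},x)$ be an isomorphism onto a fibre of a chart with extra points $y'$. Consider the family of curves $(C_s,x,\eta)$, with $s$ near $s_0$ and $\eta$ a tuple of points near $\phi^{-1}(y')$. By (D1), $\phi$ extends to isomorphisms $\phi_{s,\eta}$ from these curves onto fibres of the chart. These and their inverses are holomorphic in all variables, hence uniformly Lipschitz.

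Suppose $\phi$ is a frame of $u_0$, and $v=(s,u)$ is $C^1$-close to $(s_0,u_0)$ near $\phi^{-1}(y')$. Then each $L'_ju$ has a unique nearby zero $\eta_j(v)$, and it is nondegenerate. We call the frame $\phi_v=\phi_{s,\eta(v)}$ the *continuation* of $\phi$. The uniqueness in (D1) shows that continuing in two small steps gives the same result as continuing in one. Composing with the $\phi_v^{-1}$ preserves strong convergence, so
$$v_i\to(s_0,u_0)\text{ strongly}\quad\Longrightarrow\quad h(\phi_{v_i})\to h(\phi).\tag{2.3}$$

The next lemma is the main point. It says that frames of bounded size arise only by continuation.

**Lemma 2.5.** *Let $(s_i,u_i)\to(s,u)$ uniformly in a Kuranishi family with marked points $x,y$, where $y$ may be empty. Suppose that $u$ is injective near each $y_j$. Let $\phi_i$ be frames of $u_i$ of size $\le2$ in a fixed chart $\mathcal C'\to S'$.*

*Then there is an isomorphism $\phi:(C_s,x)\to(C'_{s'},x)$ such that, along a subsequence, $\phi_i=\phi_{s_i,\eta_i}$ with $\eta_i\to\phi^{-1}(y')$. If $u_i\to u$ strongly, then $\phi$ is a frame of $u$ and the $\phi_i$ are eventually its continuations.*

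**Proof.** By (F), we may assume that $u_i\phi_i^{-1}$ converges uniformly to some $u':C'_{s'}\to Y$ which is injective near each $y'_j$. Mark $C_{s_i}$ by the union of $x$, $y$ and $\eta_i=\phi_i^{-1}(y')$. We may assume that the coincidences among these points do not depend on $i$. By (D2), we may assume that the marked curves converge in a family to a stable curve $\hat C$.

By (D2) and (D3), forgetting points gives holomorphic maps $\pi$ and $\pi'$ from this family to $\mathcal C$ and $\mathcal C'$. On the $i$-th curve they are the identity and $\phi_i$. On $\hat C$ they are the contractions onto $C_s$ and $C'_{s'}$. Passing to the limit gives
$$u\circ\pi=u'\circ\pi'\quad\text{on }\hat C.\tag{2.4}$$

Let $Z$ be a fibre of $\pi|_{\hat C}$ which is not a point. It is connected. Since $\hat C$ is stable, $Z$ contains a forgotten marked point, and $\pi'$ sends that point to some $y'_j$. So $\pi'(Z)$ is connected and contains $y'_j$, and $u'$ is constant on it by (2.4). Hence $\pi'(Z)=\{y'_j\}$.

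Thus $\pi'$ is constant on the fibres of $\pi$, and by symmetry $\pi$ is constant on the fibres of $\pi'$. It follows that $\pi'=\phi\pi$ for a homeomorphism $\phi:C_s\to C'_{s'}$. This homeomorphism preserves $x$ and is holomorphic off a finite set, so it is an isomorphism.

By continuity of $\pi$ and $\pi'$, we have $\eta_i\to\phi^{-1}(y')$ and $\phi_i\to\phi$. So $\phi_i=\phi_{s_i,\eta_i}$ by (D2). The last assertion holds because $u\phi^{-1}=u'$ has the required nondegenerate zeros by (F), and the $\eta_i$ are the nearby zeros for $u_i$. □

**Lemma 2.6.** *For any path $(\omega_t,J_t)$ there are finitely many charts such that every stable $J_t$-holomorphic map has an active frame in one of them.*

**Proof.** Let $(C,x,u)$ be such a map. Stabilize $(C,x)$ by adding smooth points $y_j$ at which $u$ is an immersion, and take a Kuranishi family of $(C,x,y)$. Choose $L_j$ so that $L_ju$ has a nondegenerate zero at $y_j$. Choose the remaining data arbitrarily, shrinking $S$ if necessary. For large $R$ the identity is an active frame.

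By (G), it remains to see that having an active frame in a given chart is an open condition. Let $(t_i,f_i)\to(t,f)$, and let $\phi$ be an active frame of $f$. Extend the points $\phi^{-1}(y_j)$ to sections of the family in (G). Then (D1) moves the sequence into the chart. By Lemma 2.2(b) the convergence is strong, and by (2.3) the continued frames are eventually active. □

## 3. Perturbations of the Cauchy–Riemann equation

An *atlas*, for $J$ or for a path $J_t$, is a finite set of charts as in Lemma 2.6. Each chart $\mathfrak a$ comes with its own set of $N_{\mathfrak a}$ *labels*, where $N_{\mathfrak a}$ is a bound as in Lemma 2.4. A *perturbation* $p$ assigns to each label $a$ an inhomogeneous term $p_a$ on the total space of its chart.

Fix $c\in(1,2)$. A *labelling* $\sigma$ of a map $f$ gives distinct labels to all its frames of size $<c$, each from the label set of that frame's chart. If $f$ has $n_{\mathfrak a}$ such frames in the chart $\mathfrak a$, the *weight* is
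$$w(f,\sigma)=\prod_{\mathfrak a}\frac{(N_{\mathfrak a}-n_{\mathfrak a})!}{N_{\mathfrak a}!},\tag{3.1}$$
the reciprocal of the number of labellings. The same formula gives a weight to a labelling of any set of frames of size $\le2$. Counting injections shows:

**(W)** The weights of all extensions of a labelling to a given larger set of frames add up to the weight of the original labelling.

Let $\beta(h)=e^{1/(h-1)}$ for $h<1$, and $\beta(h)=0$ for $h\ge1$.

**Definition 3.1.** A *solution* for $(J,p)$ is a stable map $f=(C,x,u)$ with a labelling $\sigma$ such that
$$\bar\partial_Ju=\sum_\phi\beta(h(\phi))\,(\phi^*p_{\sigma(\phi)})(u).\tag{3.2}$$
The sum runs over the labelled frames. Solutions are taken up to label-preserving isomorphism.

*Every solution has an active frame.* Otherwise the right side of (3.2) would vanish, so $f$ would be holomorphic, and it would have an active frame after all.

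The automorphisms of $f$ act freely on its frames. Hence a solution has no nontrivial automorphism, and different extensions of its labelling are never isomorphic.

We say that solutions $(f_i,\sigma_i)$ *converge* to $(f,\sigma)$ if the maps can be represented in a Kuranishi family so that they converge strongly, and in $C^\infty$ away from the nodes, and each labelled frame of $f$ eventually continues to a frame of $f_i$ with the same label.

**Proposition 3.2.** *Let $(J_i,p_i)\to(J,p)$ in $C^\infty$, with a common atlas. Then any sequence of solutions for $(J_i,p_i)$ has a subsequence converging to a solution for $(J,p)$.*

**Proof.** We pass to subsequences freely. Using an active frame of each solution, represent the maps as framed maps $(s_i,u_i)$ in one chart. By (F) they converge uniformly to some $(s,u)$, with $u$ injective near each $y_j$.

We may assume that the set of labels in use is constant. Let $\phi^a_i$ be the frame with label $a$. By Lemma 2.5, $\phi_i^a=\phi^a_{s_i,\eta_i^a}$ with $\eta_i^a$ convergent. We may also assume that the numbers $\beta(h(\phi_i^a))$ converge. Then (3.2) reads $\bar\partial_{J_i}u_i=\nu_i(u_i)$, where the $\nu_i$ converge in $C^\infty$ near $C_s$.

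By Lemma 2.2(b), $u_i\to u$ strongly, and smoothly away from the nodes. So each $\phi^a$ is a frame of $u$ with continuations $\phi_i^a$, and $h(\phi_i^a)\to h(\phi^a)$ by (2.3). In particular $u$ is stable. The $\phi^a$ are distinct because their continuations are.

Conversely, a frame of $u$ of size $<c$ continues to frames of size $<c$, so it is one of the $\phi^a$. Give it the label $a$. The remaining $\phi^a$ have size $c$ and contribute nothing to the limit equation. That equation is therefore (3.2). □

We now set up the Fredholm theory, one stratum at a time. Let $f_0$ be a smooth map with an active frame, whose domain has $e$ nodes. Fix $l\ge5$, and define a Banach manifold $\mathcal B$ using a smooth local trivialization of the domains.

- If $e=0$, then $(C,x)$ is stable. Take its Kuranishi family. Let $\mathcal B$ consist of all maps $(s,u)$ of class $W^{l,4}$ near $f_0$.
- If $e>0$, represent $f_0$ as a framed map using an active frame. Let $\mathcal B$ consist of the nearby framed maps $(s,u)$ with $s\in S_e$ and $u$ of class $W^{l,4}$ on the normalization.

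Take $\mathcal B$ so small that the finitely many frames of $f_0$ of size $\le2$ continue to distinct frames over $\mathcal B$, and one of them stays active. By Lemma 2.5 and (2.3), after shrinking $\mathcal B$ these continuations include every frame of size $\le2$ of every $v\in\mathcal B$.

Assign distinct labels to these frames. The difference of the two sides of (3.2) is then a section $\mathcal S(v,p)$ of the bundle of $u^*T$-valued $(0,1)$-forms of class $W^{l-1,4}$ on the normalization. We call $(\mathcal B,\mathcal S)$ a *local model*.

A zero of $\mathcal S$ gives a solution by restricting the labels. Conversely, every labelling of a map in $\mathcal B$ extends to one of the finitely many assignments. The germ of $\mathcal S$ at that map does not depend on the extension, because $c>1$. The spaces of maps used above are second countable, so countably many local models contain all solutions for all $p$. We fix such a collection.

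Choose a sequence of perturbations which tends to zero in $C^\infty$ and spans a dense subspace. Let the Banach space $\mathcal P=\ell^1$ parametrize its absolutely summable linear combinations.

**Lemma 3.3.** *The section $\mathcal S$ is of class $C^{l-3}$. At a zero, its derivative in $v$ is Fredholm of index $d-2e$. The derivative is surjective if $p$ is also allowed to vary in the directions of $\mathcal P$.*

**Proof.** Since $W^{l,4}\subset C^{l-1}$, the implicit function theorem shows that $\eta(v)$ is $C^{l-1}$. The form $(\phi_{s,\eta}^*p_a)(u)$ is smooth in $(s,\eta,u,p)$, because $u$ is not reparametrized in it. The first two terms of $h(\phi_{s,\eta})$ are also smooth, once the integral is written on $C_s$ with the pulled-back metric. The other terms are smooth functions of $u\phi_{s,\eta}^{-1}\iota_j\in C^2(\Delta)$, which is a $C^{l-3}$ function of $(s,\eta,u)$. This proves the first claim.

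At a zero, $u$ is smooth by (E). The points $\eta(v)$ and the sizes are finitely many functions of $v$. So on sections of $u^*T$ the derivative is a real Cauchy–Riemann operator plus an operator of finite rank. By Riemann–Roch, with matching conditions at the nodes, its index is $2c_1(T)(A)+2n(1-g)$. The base $X$ adds $\dim X$, the stratum $S_e$ adds $2(3g-3+k+r-e)$, and the framing conditions subtract $2r$, where $r=0$ if $e=0$. The total is $d-2e$.

Let $\phi$ be an active frame, with label $a$. *No other frame has this label.* So a variation $\dot p_a$ changes $\mathcal S$ by a fixed nonzero multiple of $(\phi^*\dot p_a)(u)$.

Every smooth $(0,1)$-form on the normalization arises in this way. By a partition of unity this is a local statement. At smooth points it is clear, since $\phi$ embeds $C$. At a node, the forms $\theta_1(z_1)d\bar z_1$ and $\theta_2(z_2)d\bar z_2$ on the two branches are the restrictions of their sum.

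Hence the full derivative has dense image. Its image contains that of a Fredholm operator, so it is also closed. □

For $e=0$ we orient as in [RT] and [MS, Appendix A]. The derivative acts on $TS\oplus TX\oplus W^{l,4}(u^*T)$. It differs by a compact operator from a complex linear Cauchy–Riemann operator on the last summand. The linear homotopy between the two, with the complex orientations and the orientation of $X$, orients its determinant line continuously.

Near a common solution, two such models differ by a holomorphic change of $s$ and a change of trivialization. This change is differentiable on solutions, since they are smooth and $l$ is arbitrary. Its derivative is triangular, and its diagonal entries are complex linear or the identity of $TX$. So transversality and orientations do not depend on the model.

For $e>0$ we shall need only the index.

## 4. GW-invariants for families of symplectic manifolds

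Let $Y^{(k)}$ be the $k$-fold fibre product of $Y$ over $X$, and put $W=\overline{\mathcal M}_{g,k}\times Y^{(k)}$. Stabilizing the domain and evaluating at $x$ defines $\mathrm{ev}(f)\in W$. By (D3), $\mathrm{ev}$ is continuous under convergence, and is smooth in the orbifold sense on each local model. If $d<0$ we set $\Psi=0$, so assume $d\ge0$.

To avoid transversality in the orbifold $W$, we represent cohomology classes by maps to a sphere. Put $m=2\dim W+2$. A *constraint* is a smooth map
$$F:W\times\mathbb R^m\to S^{d+m}=\mathbb R^{d+m}\cup\{\infty\}$$
which equals $\infty$ outside a compact set. It defines a class $[F]\in H_c^{d+m}(W\times\mathbb R^m)=H^d(W)$. Homotopy classes of constraints form a group $\Pi$, in which the sum places two constraints side by side in $\mathbb R^m$.

Serre's theorem [Se] says that for a finite complex $Q$ of dimension at most $2b-2$, the homomorphism $[Q,S^b]\to H^b(Q;\mathbb Z)$ has finite kernel and cokernel. Apply it to the one-point compactification of $W\times\mathbb R^m$, smoothing maps and homotopies by a partition of unity. This gives
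$$\Pi\otimes\mathbb Q\cong H^d(W;\mathbb Q).\tag{4.1}$$

For $\zeta\in\mathbb R^{d+m}$, a *constrained solution* is a solution $(f,\sigma)$ together with $\xi\in\mathbb R^m$ such that $F(\mathrm{ev}(f),\xi)=\zeta$. In a local model it is a zero of $(\mathcal S,F-\zeta)$, which has index $-2e$. We call $(p,\zeta)$ *regular* if every constrained solution has smooth domain and is a transverse zero.

**Definition 4.1.** For regular $(p,\zeta)$, put
$$\mu(F)=\sum_{(f,\sigma,\xi)}\pm\,w(f,\sigma).\tag{4.2}$$
The sum runs over the constrained solutions, with signs given by the orientation.

For example, if $p=0$, the labellings of a curve $f$ have total weight $1/|\mathrm{Aut}f|$ in this sum.

**Lemma 4.2.** *Generic pairs in $\mathcal P\times\mathbb R^{d+m}$ are regular. For any regular pair the sum (4.2) is finite. Neither regularity nor the sum changes if we change $c$, or if we add charts to the atlas and set $p=0$ on the new labels.*

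**Proof.** By Lemma 3.3, $(\mathcal S,F-\zeta)$ is transverse to zero when $(p,\zeta)$ varies. By the Sard–Smale theorem [MS, Appendix A], a generic pair makes it transverse in all of our countably many models. The models with $e>0$ have negative index, so they then have no zeros.

For a regular pair, Proposition 3.2 shows that a sequence of constrained solutions subconverges. The limit is an isolated zero in its model, so the subsequence is eventually constant. Hence the sum is finite.

Increasing $c$, or adding charts as stated, replaces each solution by all extensions of its labelling to a larger set of frames. The germ of $\mathcal S$ is unchanged, so (W) applies. □

**Proposition 4.3.** *The number $\mu(F)$ depends only on the homotopy class of $F$ and the deformation class of $\omega$.*

**Proof.** Given two sets of choices, join them by a smooth path $(\omega_t,J_t,F_t)$. This is possible because tame complex structures form a contractible space. Take the disjoint union of the two atlases and an atlas for the path. By Lemma 4.2, we may use this union at both ends.

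Join the two regular pairs by
$$(p_t,\zeta_t)=(1-t)(p_0,\zeta_0)+t(p_1,\zeta_1)+t(1-t)(p,\zeta),$$
with $(p,\zeta)$ generic. We apply Lemma 3.3 and Sard–Smale for $0<t<1$, and regularity at the ends. The parametrized zero set in each model is then transverse of dimension $1-2e$. So it is empty for $e>0$. For $e=0$ it is an oriented 1-manifold with boundary over $t=0,1$.

By Sard's theorem, choose $c$ to be a regular value of the sizes of all the continued frames, on all these 1-manifolds and their boundaries. Let $G$ be the set of constrained solutions $z=(t,f,\sigma,\xi)$. We show that $G$ is a finite graph along which weight is conserved.

Given $z\in G$, take a short arc $I$ through it in the zero set of a model. On each component $I_\pm$ of $I\setminus\{z\}$, the set $\Phi_\pm$ of frames of size $<c$ is constant. It consists of the continuations of the labelled frames of $z$, and possibly some inactive frames of size close to $c$. So every extension of $\sigma$ to $\Phi_\pm$ turns $I_\pm$ into an arc of solutions. Call the union of $z$ and all these arcs a *star* of $z$. By (W),
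$$\text{the arcs over }I_-\text{ have total weight }w(z),\text{ and so do the arcs over }I_+.\tag{4.3}$$
At $t=0,1$ there is only one side.

For short $I$, distinct points of the star are not isomorphic. Indeed, an isomorphism must match the two continuations of a labelled frame of $z$. It is therefore close to the identity, and so it is the identity by (D2) and the uniqueness in (D1).

Give $G$ the topology in which stars are basic neighborhoods. Convergence in this topology is the convergence of Section 3, together with that of $t$ and $\xi$. To see this, note that a sequence converging to $z$ in the latter sense eventually consists of zeros of the model at $z$, with labellings extending $\sigma$.

Limits are unique. If a sequence has two limits, the isomorphisms between its two representations subconverge by (D2). Their limit is an isomorphism of the limit maps. It commutes with continuation, so it preserves labels.

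By Proposition 3.2, $G$ is sequentially compact. It is a countable union of continuous images of intervals, so it is compact. A compact Hausdorff space covered by finite stars is a finite graph. Each edge of $G$ is oriented and has constant weight.

Now sum, over all vertices, the incoming weight minus the outgoing weight. The result is zero, since each edge has two ends. By (4.3) the vertices with $0<t<1$ contribute nothing. The others contribute the count at $t=1$ minus the count at $t=0$. □

If two constraints are placed side by side and $(p,\zeta)$ is regular for both, their counts add. So $\mu:\Pi\to\mathbb Q$ is a homomorphism. By (4.1), there is a unique class
$$GW\in H_d(W;\mathbb Q)\quad\text{with}\quad\langle[F],GW\rangle=\mu(F)\ \text{ for all }F.\tag{4.4}$$

**Definition 4.4.** With $\mathrm{pr}_i:W\to Y$ the projections, put
$$\Psi^Y_{(A,g,k)}(K;\alpha_1,\dots,\alpha_k)=\langle K\cup\mathrm{pr}_1^*\alpha_1\cup\dots\cup\mathrm{pr}_k^*\alpha_k,\ GW\rangle.\tag{4.5}$$

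**Theorem 4.5.** *The invariants (4.5) satisfy (i)–(v) of Theorem A.*

**Proof.** Proposition 4.3 gives (ii) and (iii). Multilinearity and rationality follow from (4.4) and (4.5). A permutation of the marked points carries one set of choices to another and preserves signs and weights. It therefore fixes $GW$, which completes (i). Property (v) holds because $P\circ\mathrm{pr}_i=P\circ\mathrm{pr}_j$ on $W$.

For (iv), recall the definition in [RT, §2]. One takes a finite cover $B\to\overline{\mathcal M}_{g,k}$ by an irreducible projective variety carrying a family of stable curves $\mathcal U\to B$. One also takes an embedding $\mathcal U\subset\mathbb P^M$ and an inhomogeneous term $\nu$ on $\mathbb P^M$.

A *lift* of $(C,x)$ is a map $\psi:C\to U_b$ which identifies the stabilization of $(C,x)$ with a fibre of $\mathcal U$. A general curve has $\lambda$ lifts, where $\lambda$ is the degree of the cover. (For $(g,k)=(1,1)$ and $(2,0)$ the general curve has an involution, and we take the degree in the orbifold sense.) A lifted map is *ordinary* if $C$ is smooth and $b$ lies in a fixed nonsingular dense Zariski open set $B^0$ of smooth curves.

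A *$(J,\nu)$-map* is a lifted stable map with $\bar\partial_Ju=(\psi^*\nu)(u)$. For semi-positive $V$ and generic $(J,\nu)$, the definition in [RT] rests on two facts [RT, Proposition 2.3 and §3].

- The ordinary $(J,\nu)$-maps are cut out transversally and form an oriented $d$-manifold $\mathcal M$.
- The other $(J,\nu)$-maps have compact image $\Omega$ in $W'=B\times V^k$. This image is covered by countably many smooth images of manifolds of dimension $\le d-2$.

The invariant of a class on $W$ is $1/\lambda$ times the intersection number of $\mathcal M$ with a generic cycle which misses $\Omega$ and is dual to the pullback of that class. We compare it with ours in three steps.

*Step 1.* Repeat our construction for lifted stable maps, adding $t(\psi^*\nu)(u)$ to the right side of (3.2), for $0\le t\le1$. Frames, sizes and weights ignore the lift.

Over a Kuranishi family $\mathcal C\to S$, the lifts form an analytic space $\tilde S$. It is proper with finite fibres over $S$, by (D2) and the finiteness of the cover. The map $\psi$ is holomorphic on $\mathcal C\times_S\tilde S$. The lift enters the arguments in three places.

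- Lemma 2.6 is applied to the $(J,t\nu)$-maps. They satisfy (G), by Gromov's theorem for the graphs $(\psi,u)$ in $\mathbb P^M\times V$. So again every solution has an active frame.
- In Proposition 3.2, we also pass to a subsequence along which the lifts converge in $\tilde S$. Locally $\psi$ extends holomorphically to an ambient manifold, so the new term satisfies the hypothesis of Lemma 2.2(b).
- In the local models, we partition the part of $\tilde S$ over $S_e$ into countably many complex manifolds, and use these in place of $S_e$. At an ordinary map we use $\tilde S$ itself, which is locally $B^0$ by (D1). All other pieces have dimension less than $\dim S$. Their models have index $\le d-2$ and are treated like the nodal ones.

Regularity now requires all constrained solutions to be ordinary and transverse. The proofs of Lemma 4.2 and Proposition 4.3 then show that the lifted counts at $t=0$ and $t=1$ are equal.

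*Step 2.* At $t=0$ the equation does not involve the lift. By the same index count, for generic $(p,\zeta)$ no constrained solution has its domain in the branch locus of the cover or in the image of $B\setminus B^0$. Each solution counted in (4.2) then has $\lambda$ lifts, all with its sign and weight. They are pairwise non-isomorphic, since solutions have no automorphisms. So the lifted count is $\lambda\mu(F)$.

*Step 3.* At $t=1$ take $p=0$, and pull $F$ back to $W'\times\mathbb R^m$. A generic $\zeta$ misses $F(\Omega\times\mathbb R^m)$ and is a regular value of $F$ on $\mathcal M\times\mathbb R^m$. So $(0,\zeta)$ is regular. An ordinary lifted map has no automorphisms, so its labellings have total weight 1. The lifted count is therefore the signed number of solutions of $F=\zeta$ on $\mathcal M\times\mathbb R^m$.

The compact set $\Omega$ has covering dimension $\le d-2$. Hence $H^d_c(W'\setminus\Omega;\mathbb Q)\to H^d(W';\mathbb Q)$ is an isomorphism. The part of $\mathcal M$ over $W'\setminus\Omega$ maps properly to it, and so defines a linear functional on this group.

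The signed number just found is the value of this functional on the pullback of $[F]$. So is the intersection number used in [RT]. Thus the invariant of [RT] takes the value $\mu(F)$ on $[F]$. By (4.1) these classes span $H^d(W;\mathbb R)$, which proves (iv). □

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of algebraic curves II*, Springer, 2011.

[AMS] M. Abouzaid, M. McLean, I. Smith, *Gromov–Witten invariants in complex and Morava-local K-theories*, arXiv:2307.01883.

[CM] K. Cieliebak, K. Mohnke, *Symplectic hypersurfaces and transversality in Gromov–Witten theory*, J. Symplectic Geom. 5 (2007).

[FO] K. Fukaya, K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999).

[Ge] A. Gerstenberger, *Geometric transversality in higher genus Gromov–Witten theory*, arXiv:1309.1426.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

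[H] A. Hirschi, *Properties of Gromov–Witten invariants defined via global Kuranishi charts*, arXiv:2312.03625.

[HS] A. Hirschi, M. Swaminathan, *Global Kuranishi charts and a product formula in symplectic Gromov–Witten theory*, arXiv:2212.11797.

[HWZ] H. Hofer, K. Wysocki, E. Zehnder, *Applications of polyfold theory I*, arXiv:1107.2097.

[IP1] E. Ionel, T. Parker, *A natural Gromov–Witten virtual fundamental class*, arXiv:1302.3472.

[IP2] E. Ionel, T. Parker, *Thin compactifications and relative fundamental classes*, arXiv:1512.07894.

[LT] J. Li, G. Tian, *Virtual moduli cycles and Gromov–Witten invariants of general symplectic manifolds*, arXiv:alg-geom/9608032.

[M] D. McDuff, *Constructing the virtual fundamental class of a Kuranishi atlas*, arXiv:1708.01127.

[MS] D. McDuff, D. Salamon, *J-holomorphic curves and symplectic topology*, 2nd ed., AMS, 2012.

[MW] D. McDuff, K. Wehrheim, *Polyfold fundamental classes and globally structured multivalued perturbations*, arXiv:2406.15176.

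[Pa] J. Pardon, *An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves*, Geom. Topol. 20 (2016).

[Pk] B. Parker, *Gromov Witten invariants of exploded manifolds*, arXiv:1102.0158; *Holomorphic curves in exploded manifolds: virtual fundamental class*, arXiv:1512.05823.

[R] Y. Ruan, *Virtual neighborhoods and pseudo-holomorphic curves*, arXiv preprint, November 1996.

[RT] Y. Ruan, G. Tian, *Higher genus symplectic invariants and sigma model coupled with gravity*, Invent. Math. 130 (1997); arXiv:alg-geom/9601005.

[Sa] D. Salamon, *Lectures on Floer homology*, IAS/Park City Math. Ser. 7, AMS, 1999.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953).

[Si] B. Siebert, *Gromov–Witten invariants of general symplectic manifolds*, arXiv:dg-ga/9608005.
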